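\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\af}{\mathfrak a}
\newcommand{\bs}{\backslash}
\newcommand{\cH}{\mathscr H}
\newcommand{\cA}{\mathscr A}
\newcommand{\cK}{\mathscr K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\InjRad}{InjRad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of quantum ergodicity in higher rank]{A short proof of quantum ergodicity for compact quotients of $\SL_d(\R)/\SO(d)$ in the Benjamini--Schramm limit}
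\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantum ergodicity theorem of Brumley and Matz for Maass forms on large compact quotients of $\SL_d(\R)/\SO(d)$, $d\ge 3$. It rests on one trace identity and the decay of matrix coefficients. No propagator, asymptotic expansion of spherical functions, or bound on intersection volumes is needed, and the spectral window may have any center and any radius.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the geodesic flow of a closed Riemannian manifold is ergodic, almost all of its Laplace eigenfunctions equidistribute as the frequency grows. This is the theorem of \v{S}nirel'man, Zelditch, and Colin de Verdi\`ere \cite{Sn,Ze,CdV}. Anantharaman and Le Masson \cite{AL} found a counterpart for regular graphs, in which the frequency stays bounded and the space grows. A second proof of their result \cite{BLL} became the model for its extensions to hyperbolic surfaces \cite{LS} and to locally symmetric spaces of rank one \cite{ABL}.

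Brumley and Matz \cite{BM} formulated and studied the corresponding theorem for $\SL_d(\R)$. Peterson later found an error in one of their volume estimates; see \cite[\S 1.3]{BMMP}. A complete proof, which also covers many other groups, was given by Brumley, Marshall, Matz, and Peterson \cite{BMMP}. Our purpose is to prove the theorem of \cite{BM} by a much shorter route.

\subsection{The setting}
Fix $d\ge 3$ and put $G=\SL_d(\R)$, $K=\SO(d)$, and $S=G/K$. Let $\af$ be the space of real diagonal matrices of trace zero, and let $W\simeq S_d$ be the Weyl group.

A torsion free cocompact lattice $\Gamma\subset G$ defines a closed manifold $Y=\Gamma\bs S$. A \textit{Maass form} on $Y$ is a joint eigenfunction of the $G$-invariant differential operators on $S$. Its eigenvalues are encoded by its \textit{spectral parameter}, a $W$-orbit in $\af_\C^*$, normalized so that $i\af^*$ is the tempered spectrum. We say that a parameter lies in a subset of $\af_\C^*$ if the orbit meets that subset.

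The injectivity radius at $x$ and the $R$-thin part of $Y$ are
\[
\InjRad_\Gamma(x)=\tfrac12\min_{1\ne\gamma\in\Gamma}\dist(x,\gamma x),\qquad
Y_{\le R}=\{x\in Y:\InjRad_\Gamma(x)\le R\}.
\]
A sequence $\Gamma_n$ is \textit{uniformly discrete} if there is $r>0$ with $\InjRad_{\Gamma_n}(x)\ge r$ for all $n$ and $x$.

\subsection{The main result}
For $\nu\in i\af^*$ and $\varrho>0$ write $B_0(\nu,\varrho)=\{\lambda\in i\af^*:\|\lambda-\nu\|_2\le\varrho\}$.

\begin{theorem}\label{thm:QE}
Let $d\ge3$. Let $\Gamma_n\subset\SL_d(\R)$ be a uniformly discrete sequence of torsion free cocompact lattices, and suppose that the volume of $Y_n=\Gamma_n\bs S$ tends to infinity. Let $\{\psi_j^{(n)}\}$ be any orthonormal basis of $L^2(Y_n)$ made of Maass forms, with parameters $\nu_j^{(n)}$, and put $N(\Omega,\Gamma_n)=|\{j:\nu_j^{(n)}\in\Omega\}|$. Let $a_n$ be uniformly bounded measurable functions on $Y_n$.

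Then, for every $\nu\in i\af^*$ and every $\varrho>0$, the number $N(B_0(\nu,\varrho),\Gamma_n)$ is positive for large $n$, and
\[
\frac{1}{N(B_0(\nu,\varrho),\Gamma_n)}\sum_{j:\,\nu_j^{(n)}\in B_0(\nu,\varrho)}
\bigg|\langle a_n\psi_j^{(n)},\psi_j^{(n)}\rangle-\frac{1}{\vol(Y_n)}\int_{Y_n}a_n\bigg|^2\longrightarrow 0
\]
as $n\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.1]{BM}, which asserts the conclusion for some $\varrho>1$ and all sufficiently regular $\nu$. Here the window may also meet the walls of the Weyl chambers, which \cite{BMMP} requires it to avoid.

As in \cite{BM} and \cite{BMMP}, the hypothesis on the volume is used through \cite[Theorem 1.5]{ABB}. That theorem says that the quotients of an irreducible symmetric space of non-compact type and rank at least two by pairwise non-conjugate lattices converge to it in the sense of Benjamini--Schramm. Our $\Gamma_n$ embed in $\mathrm{PSL}_d(\R)$, and every subsequence has a further subsequence with distinct covolumes. Hence
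\begin{equation}\label{eq:BS}
\vol\big((Y_n)_{\le R}\big)=o(\vol(Y_n))\qquad\text{for every }R>0.
\end{equation}
Apart from this, we quote only textbook facts about the spherical transform, listed in \S\ref{sec:notation}, and the Howe--Moore theorem.

\subsection{Comments on the proof}
The arguments of \cite{BM} and \cite{BMMP} average the observable with a propagator supported on an expanding subset of $G$. They must then bound the spherical transform of the propagator from below, using asymptotic expansions of spherical functions. They must also bound the volume of the intersection of the subset with its translates, and apply Nevo's ergodic theorem. In \cite{BMMP} the volume bound depends on new estimates for spherical functions and on a combinatorial study of root systems.

None of these steps occurs below. The idea is as follows. Let $a$ have mean zero, let $\Omega$ be a window of small Plancherel measure $\mu(\Omega)$, and let $k$ be the kernel of the spectral projector of $S$ onto $\Omega$. The sum of $|\langle a\psi_j,\psi_i\rangle|^2$ over \textit{all pairs} of forms with parameters in $\Omega$ is close to the integral of $|k|^2$ against the autocorrelation of $a$. Now $|k|^2$ has total mass $\mu(\Omega)$, but it is pointwise at most $\mu(\Omega)^2$. Most of its mass therefore lies far from the identity, where the autocorrelation is small. So the sum, per unit volume, is $o(\mu(\Omega))$. Its diagonal part is additive in $\Omega$, and so must vanish.

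The closest earlier argument is that of Bordenave, Letrouit, and Sabri \cite{BLS} for Schreier graphs. They too pass to narrow windows, keep the off-diagonal terms, and combine a trace computation with decay of correlations. They also suggest that such ideas should adapt to manifolds. Their proof uses resolvent approximations and bounds on the spectral density; the Stone--Weierstrass theorem and the two bounds on $|k|^2$ above serve instead here. For hyperbolic surfaces, decay of correlations replaces Nevo's theorem in \cite{Hi,HLMSU}, where it is combined with wave propagation.

Our auxiliary steps are standard, and we prove them for completeness. The treatment of the thin part follows \cite[Lemma 5.1]{LS}. Lemma \ref{lem:test} is an easy spherical case of Sauvageot's density principle \cite{Sa}, and Proposition \ref{prop:Weyl} is a weak form of the limit multiplicity theorem of \cite{ABB}. Lemma \ref{lem:decay} and its proof are essentially due to Howe; see \cite[Chapter V]{HT}.

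\section{Outline of proof and reduction steps}\label{sec:reduction}

We write $V_n=\vol(Y_n)$ and omit the superscript from $\psi_j^{(n)}$ and $\nu_j^{(n)}$. After subtracting the mean of $a_n$ and dividing by a constant, we may and do assume that
\begin{equation}\label{eq:normalize}
\int_{Y_n}a_n=0,\qquad \|a_n\|_\infty\le1.
\end{equation}

\subsection{Notation}\label{sec:notation}
Normalize the Haar measure on $G$ so that it induces the Riemannian volume on $S$ when $K$ has mass one. Functions on $Y_n$ are regarded as right-$K$-invariant functions on $\Gamma_n\bs G$. Let $\pi_n$ be the representation of $G$ on $L^2(\Gamma_n\bs G)$ by right translation. We extend $\|\cdot\|_2$ to a $W$-invariant Hermitian norm on $\af_\C^*$. The following facts can be found in \cite[Chapter IV]{He}, where our $\lambda$ is written $i\lambda$.

The spherical functions $\varphi_\lambda$ on $G$ are parametrized bijectively and continuously by $\lambda\in\af_\C^*/W$, and $\varphi_\lambda(1)=1$. Let
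\[
\Lambda=\{\lambda\in\af_\C^*/W:\varphi_\lambda\text{ is positive definite}\}
\]
be the spherical unitary dual. It is closed in $\af_\C^*/W$, hence locally compact, and it contains $i\af^*/W$. On $\Lambda$ the real part of $\lambda$ is bounded, and
\begin{equation}\label{eq:unitary}
|\varphi_\lambda|\le1,\qquad -\bar\lambda\in W\lambda.
\end{equation}

Let $\cH$ be the convolution algebra of smooth, compactly supported, bi-$K$-invariant functions on $G$. For $k\in\cH$ put
\[
\hat k(\lambda)=\int_G k(g)\varphi_\lambda(g)\,dg\qquad(\lambda\in\Lambda).
\]
This transform takes convolution to multiplication, and the involution $k(g)\mapsto\overline{k(g^{-1})}$ to complex conjugation. Each $\hat k$ is continuous and rapidly decreasing. Thus $\cA=\{\hat k:k\in\cH\}$ is a self-adjoint subalgebra of $C_0(\Lambda)$.

A Maass form satisfies $\int_K\psi_j(x\kappa g)\,d\kappa=\psi_j(x)\varphi_{\nu_j}(g)$. It follows that $\varphi_{\nu_j}(g)=\langle\pi_n(g)\psi_j,\psi_j\rangle$, so that $\nu_j\in\Lambda$, and that $\pi_n(k)\psi_j=\hat k(\nu_j)\psi_j$.

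Let $\mu$ be the Plancherel measure, viewed as a measure on $\Lambda$. It is carried by $i\af^*/W$, where it has a Lebesgue density of polynomial growth which is positive almost everywhere. In particular $\cA\subset L^1(\mu)\cap L^2(\mu)$. The Plancherel formula and the inversion formula $k(g)=\int\hat k(\lambda)\varphi_\lambda(g^{-1})\,d\mu(\lambda)$ give
\begin{equation}\label{eq:Plancherel}
\int_G|k|^2=\int_\Lambda|\hat k|^2\,d\mu,\qquad \sup_G|k|\le\int_\Lambda|\hat k|\,d\mu.
\end{equation}

\subsection{The two main estimates}
The first estimate, proved in Section \ref{sec:Weyl}, controls the denominator in Theorem \ref{thm:QE}.

\begin{proposition}\label{prop:Weyl}
For all $\nu\in i\af^*$ and $\varrho>0$ we have
$\displaystyle\liminf_{n\to\infty}N(B_0(\nu,\varrho),\Gamma_n)/V_n>0$.
\end{proposition}

The second, proved in Section \ref{sec:windows}, controls the numerator on small windows.

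\begin{theorem}\label{thm:window}
For every $\delta>0$ there is $C_\delta>0$ such that, for every compact $\Omega\subset\Lambda$,
\[
\limsup_{n\to\infty}\frac1{V_n}\sum_{i,j:\ \nu_i,\nu_j\in\Omega}|\langle a_n\psi_j,\psi_i\rangle|^2
\le\delta\,\mu(\Omega)+C_\delta\,\mu(\Omega)^2.
\]
\end{theorem}

Both will be deduced from the trace identity of Section \ref{sec:trace}.

\subsection{Reduction to the two estimates}
Let $\Omega$ be the image of $B_0(\nu,\varrho)$ in $\Lambda$, and let $m\ge1$. Spheres are $\mu$-null, so the function $t\mapsto\mu\{\lambda\in\Omega:\|\lambda\|_2\le t\}$ is continuous. We can therefore cover $\Omega$ by $m$ compact shells
\[
\Omega_l=\{\lambda\in\Omega:t_{l-1}\le\|\lambda\|_2\le t_l\},\qquad l=1,\dots,m,
\]
each of measure $\mu(\Omega)/m$. Apply Theorem \ref{thm:window} to each shell, discard the terms with $i\ne j$, and add. This gives
\[
\limsup_{n\to\infty}\frac1{V_n}\sum_{j:\,\nu_j\in\Omega}|\langle a_n\psi_j,\psi_j\rangle|^2
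\le\delta\,\mu(\Omega)+\frac{C_\delta\,\mu(\Omega)^2}{m}.
\]
Letting $m\to\infty$ and then $\delta\to0$, we find that the left-hand side is zero. By Proposition \ref{prop:Weyl} we may replace $V_n$ with $N(B_0(\nu,\varrho),\Gamma_n)$. This proves Theorem \ref{thm:QE}.\qed

\section{A trace identity}\label{sec:trace}

\begin{proposition}\label{prop:trace}
Fix $k\in\cH$, and let $b_n$ be measurable functions on $Y_n$ with $\|b_n\|_\infty\le1$. Then, as $n\to\infty$,
\[
\sum_{i,j}\hat k(\nu_i)\overline{\hat k(\nu_j)}\,|\langle b_n\psi_j,\psi_i\rangle|^2
=\int_G|k(g)|^2\,\langle\pi_n(g)b_n,b_n\rangle\,dg+o(V_n).
\]
\end{proposition}

We omit the index $n$ in the proof. The operator $T=\pi(k)$ on $L^2(Y)$ has the continuous kernel
\[
\cK(x,y)=\sum_{\gamma\in\Gamma}k(x^{-1}\gamma y),
\]
so it is Hilbert--Schmidt. Regarding $b$ as a multiplication operator, we compute the Hilbert--Schmidt inner product $\langle Tb,bT\rangle_{\rm HS}$ in two ways.

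\subsection{Spectral side}
Since $T$ is diagonal in the basis $\{\psi_j\}$, we have
\[
\langle Tb\psi_j,\psi_i\rangle=\hat k(\nu_i)\langle b\psi_j,\psi_i\rangle,\qquad
\langle bT\psi_j,\psi_i\rangle=\hat k(\nu_j)\langle b\psi_j,\psi_i\rangle.
\]
Hence the sum in Proposition \ref{prop:trace} converges absolutely and equals $\langle Tb,bT\rangle_{\rm HS}$.

\subsection{Geometric side}
The kernels of $Tb$ and $bT$ are $\cK(x,y)b(y)$ and $b(x)\cK(x,y)$. Thus
\begin{equation}\label{eq:HS}
\langle Tb,bT\rangle_{\rm HS}=\int_Y\int_Y|\cK(x,y)|^2\,b(y)\overline{b(x)}\,dy\,dx.
\end{equation}
If we replace $|\cK(x,y)|^2$ here by $\cK'(x,y)=\sum_\gamma|k(x^{-1}\gamma y)|^2$, unfolding gives
\[
\int_{\Gamma\bs G}\int_G|k(g)|^2\,b(xg)\overline{b(x)}\,dg\,dx=\int_G|k(g)|^2\,\langle\pi(g)b,b\rangle\,dg,
\]
which is the main term.

To bound the error, choose $R$ so that $k(g)=0$ when $\dist(K,gK)>R$. Only those $\gamma$ with $\dist(x,\gamma y)\le R$ contribute to $\cK(x,y)$ and $\cK'(x,y)$. If $x\notin Y_{\le R}$ there is at most one such $\gamma$, since for two of them the points $\gamma^{-1}x$ would be within $2R$ of each other. In that case $|\cK|^2=\cK'$.

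For arbitrary $x$, uniform discreteness shows that the open balls of radius $r$ about the points $\gamma y\in S$ are disjoint. So the number of contributing $\gamma$ is at most the ratio $M$ of the volumes of the balls in $S$ of radii $R+r$ and $r$, which does not depend on $n$. By Cauchy--Schwarz, $|\cK|^2\le M\cK'$, whence $\big||\cK|^2-\cK'\big|\le M\cK'$. As $\int_Y\cK'(x,y)\,dy=\int_G|k|^2$, the replacement changes \eqref{eq:HS} by at most
\[
M\vol(Y_{\le R})\int_G|k|^2.
\]
This is $o(V_n)$ by \eqref{eq:BS}.\qed

\section{Weyl type law}\label{sec:Weyl}

\subsection{Test functions}

\begin{lemma}\label{lem:test}
Let $f\in C_c(\Lambda)$ be real. There is a non-negative $h_0\in\cA$ such that, for every $\eps>0$, some real $h\in\cA$ satisfies
\[
f\le h\le f+\eps h_0\qquad\text{on }\Lambda.
\]
\end{lemma}

\begin{proof}
The algebra $\cA$ separates the points of $\Lambda$ and has no common zero, because the $\varphi_\lambda$ are distinct, non-zero, continuous, bi-$K$-invariant functions. By Stone--Weierstrass, its real elements are uniformly dense among the real functions in $C_0(\Lambda)$. In particular some real element has no zero on $\supp f$; let $h_0$ be its square. The quotient $f/h_0$, extended by zero, lies in $C_c(\Lambda)$. Choose a real $u\in\cA$ with $|u-f/h_0|\le\eps/2$ on $\Lambda$, and take $h=(u+\eps/2)h_0$.
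\end{proof}

\subsection{Proof of Proposition \ref{prop:Weyl}}
Put $\mu_n=V_n^{-1}\sum_j\delta_{\nu_j}$. Proposition \ref{prop:trace} with $b_n=1$, together with \eqref{eq:Plancherel}, says that
\begin{equation}\label{eq:limit}
\|h\|_{L^2(\mu_n)}\longrightarrow\|h\|_{L^2(\mu)}\qquad(h\in\cA).
\end{equation}

Let $\Omega$ be the image of $B_0(\nu,\varrho)$ in $\Lambda$. Pick $\lambda_0\in i\af^*$ with $\|\lambda_0-\nu\|_2<\varrho$ and with trivial stabilizer in $W$. Let $U$ be an open ball about $\lambda_0$ in $\af_\C^*$, so small that $U\cap i\af^*\subset B_0(\nu,\varrho)$ and $U\cap wU=\emptyset$ for $w\ne1$. The ball $U$ is stable under $\lambda\mapsto-\bar\lambda$. So if $\lambda\in U$ represents a point of $\Lambda$, then \eqref{eq:unitary} forces $-\bar\lambda=\lambda$, that is, $\lambda\in i\af^*$. Hence $\Omega$ is a neighborhood of $\lambda_0$ in $\Lambda$.

We may thus choose $f\in C_c(\Lambda)$ with $0\le f\le\mathbf 1_\Omega$ and $f(\lambda_0)=1$. Then $\|f\|_{L^2(\mu)}>0$. With $h_0$ and $h$ as in Lemma \ref{lem:test} we have $0\le f\le h\le\mathbf 1_\Omega+\eps h_0$. The triangle inequality in $L^2(\mu_n)$ and \eqref{eq:limit} give
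\[
\liminf_{n\to\infty}\mu_n(\Omega)^{1/2}\ge\|h\|_{L^2(\mu)}-\eps\|h_0\|_{L^2(\mu)}\ge\|f\|_{L^2(\mu)}-\eps\|h_0\|_{L^2(\mu)}.
\]
The right-hand side is positive for small $\eps$, and $\mu_n(\Omega)=N(B_0(\nu,\varrho),\Gamma_n)/V_n$.\qed

\section{Small windows}\label{sec:windows}

\subsection{Decay of correlations}
The Howe--Moore theorem \cite{HM} states that, if a unitary representation of $G$ has no non-zero invariant vector, then its matrix coefficients vanish at infinity. In particular, no non-zero vector is fixed by a closed non-compact subgroup. For $d\ge3$ the decay is uniform in the representation.

\begin{lemma}\label{lem:decay}
Let $\pi$ be a unitary representation of $G$ without non-zero invariant vectors, and let $v$ be a $K$-fixed vector. If $g\in Ke^XK$, where $X=\mathrm{diag}(X_1,\dots,X_d)\in\af$ and $X_1\ge\dots\ge X_d$, then
\[
|\langle\pi(g)v,v\rangle|\le2e^{-(X_1-X_d)/4}\|v\|^2.
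\]
\end{lemma}

\begin{proof}
We may take $g=e^X$ and $\|v\|=1$. Since $d\ge3$, the matrices $u(s,t)=I+sE_{12}+tE_{d2}$ form a closed subgroup isomorphic to $\R^2$; here the $E_{ij}$ are the matrix units. By the spectral theorem, $\pi(u(s,t))=\int_{\R^2} e^{i(sx+ty)}\,dP(x,y)$ for a projection-valued measure $P$. The subgroup fixes no non-zero vector, so $P(\{0\})=0$.

The rotations in the plane of the first and last coordinates fix $v$, and conjugation by them rotates $(s,t)$. The probability measure $\|P(\cdot)v\|^2$ is therefore rotation invariant. Putting $\eta=e^{-(X_1-X_d)/2}$, we see that each of the double sectors
\[
E=\{|y|\le\eta|x|\},\qquad F=\{|x|\le\eta|y|\}
\]
has mass $\frac2\pi\arctan\eta\le\eta$.

Conjugation by $g$ sends $u(s,t)$ to $u(e^{X_1-X_2}s,e^{X_d-X_2}t)$. Hence $\pi(g)$ moves spectral supports by the map $(x,y)\mapsto(e^{X_2-X_1}x,e^{X_2-X_d}y)$. This map multiplies slopes by $\eta^{-2}$, so it sends the complement $E^c$ into $F$. Thus $\pi(g)P(E^c)v$ lies in the range of $P(F)$, and
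\[
|\langle\pi(g)v,v\rangle|\le|\langle\pi(g)P(E)v,v\rangle|+|\langle\pi(g)P(E^c)v,P(F)v\rangle|
\le\|P(E)v\|+\|P(F)v\|\le2\eta^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:window}}
By \eqref{eq:normalize}, $a_n$ is a $K$-fixed vector with $\|a_n\|^2\le V_n$ in the orthogonal complement of the constants in $L^2(\Gamma_n\bs G)$. That subspace has no non-zero invariant vector. By Lemma \ref{lem:decay} there is a compact set $D\subset G$, depending only on $d$ and $\delta$, such that
\[
|\langle\pi_n(g)a_n,a_n\rangle|\le V_n\big(\delta+\mathbf 1_D(g)\big)\qquad\text{for all }g\text{ and }n.
\]
Put $C_\delta=\vol(D)$, and let $L$ denote the upper limit in Theorem \ref{thm:window}.

Suppose that $h=\hat k\in\cA$ is real and satisfies $h\ge\mathbf 1_\Omega$ on $\Lambda$. Apply Proposition \ref{prop:trace} with $b_n=a_n$. Every term of the sum is non-negative, and those with $\nu_i,\nu_j\in\Omega$ carry a weight $h(\nu_i)h(\nu_j)\ge1$. Using \eqref{eq:Plancherel}, we obtain
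\[
L\le\int_G|k|^2(\delta+\mathbf 1_D)\le\delta\int_\Lambda h^2\,d\mu+C_\delta\Big(\int_\Lambda h\,d\mu\Big)^2.
\]
Now let $f\in C_c(\Lambda)$ satisfy $f\ge\mathbf 1_\Omega$. The majorants $h$ given by Lemma \ref{lem:test} tend to $f$ in $L^1(\mu)$ and $L^2(\mu)$ as $\eps\to0$. Therefore
\[
L\le\delta\int_\Lambda f^2\,d\mu+C_\delta\Big(\int_\Lambda f\,d\mu\Big)^2.
\]
Letting $f$ decrease to $\mathbf 1_\Omega$ gives $L\le\delta\,\mu(\Omega)+C_\delta\,\mu(\Omega)^2$.\qed

\begin{remark}
We have used the particular group $\SL_d(\R)$ only through \eqref{eq:BS} and through the existence of a bound as in Lemma \ref{lem:decay}, independent of $\pi$ and vanishing at infinity. Both are known for every connected center-free simple Lie group of real rank at least two, by \cite[Theorem 1.5]{ABB} and \cite{Co,Oh} respectively. Theorem \ref{thm:QE} therefore holds for all such groups, with the same proof. This includes the root systems $E_6$, $E_8$, $F_4$, and $G_2$, which are excluded in \cite{BMMP}. That paper also treats products of simple groups, which we do not consider.
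\end{remark}

\end{document}
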